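\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Metr}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}

\title{Extending Banach-valued H\"older mappings from subsets of~$\ell_\infty^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Naor proved that a Banach-valued $\theta$-H\"older mapping on a subset of~$\ell_\infty^n$ extends to the whole space with a loss of order at most~$n^{\theta/2}$ in the H\"older constant, and conjectured that this bound is sharp. For most values of~$\theta$, the best known lower bound was~$n^{\theta/4}$. We show that, for each fixed~$\theta\in(0,1)$, the optimal loss lies between constant multiples of~$n^{\theta/2}(\log n)^{-1-\theta/2}$ and~$n^{\theta/2}(\log n)^{-1}$. Thus, the conjectured exponent is correct, while the conjectured order of growth is too large by a logarithmic factor. The lower bound holds even for linear mappings on convex sets.
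\end{abstract}
\maketitle

\section{Introduction}
In~\cite{JLS1986}, W. Johnson, J. Lindenstrauss, and G. Schechtman showed that Banach-valued Lipschitz mappings can be extended from an arbitrary subset of a finite dimensional normed space, at a cost that depends on the dimension only. The same is true for H\"older mappings. We will study how this cost grows with the dimension.

Let~$\Metr=(\Metr,\rho)$ be a metric space, let~$Z$ be a Banach space, and let~$\theta\in(0,1]$. The \textit{H\"older constant} of a mapping~$f\colon S\to Z$,~$S\subset\Metr$, is
\begin{equation}
[f]_\theta=\sup_{x\ne y}\frac{\|f(x)-f(y)\|_Z}{\rho(x,y)^\theta}.
\end{equation}
The \textit{H\"older extension modulus}~$\ee^\theta(\Metr)$ is the infimum of the numbers~$L$ such that, for all~$S$ and~$Z$, every $\theta$-H\"older mapping~$f\colon S\to Z$ has an extension~$F\colon\Metr\to Z$ with~$[F]_\theta\leq L[f]_\theta$. We write~$A\lesssim B$ if~$A\leq CB$ with an absolute constant~$C$, and~$A\asymp B$ if~$A\lesssim B\lesssim A$. A subscript~$\theta$ allows the constant to depend on~$\theta$.

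The space~$\ell_\infty^n$ has a special place in this subject. A. Naor~\cite{Naor2024} proved that~$\ee^1(\ell_\infty^n)\asymp\sqrt n$, which was the first evaluation of the Lipschitz extension modulus for a sequence of normed spaces. For~$\theta<1$, his bounds do not match.

\begin{Prop}[See the discussion following Theorem~$14$ in~\cite{Naor2024}]\label{Known}
For~$\theta\in(0,1]$ and~$n\in\N$\textup,
\begin{equation}\label{KnownBounds}
n^{\max\{\frac\theta4,\,\frac\theta2+\theta^2-1\}}\lesssim_\theta\ee^\theta(\ell_\infty^n)\lesssim_\theta n^{\frac\theta2}.
\end{equation}
\end{Prop}

The exponent on the left equals~$\theta/4$ for all~$\theta\leq(\sqrt{65}-1)/8\approx0.88$, and it is smaller than~$\theta/2$ for every~$\theta<1$. Naor conjectured that~$\ee^\theta(\ell_\infty^n)\asymp_\theta n^{\theta/2}$. Related lower bounds for Hilbert-valued H\"older mappings are due to A. Naor and Y. Rabani~\cite{NaorRabani2017}. The general inequality~$\ee^\theta(\Metr)\lesssim\ee^1(\Metr)$ was recently obtained in~\cite{Naor2026}. Our purpose is to find the correct exponent in~\eqref{KnownBounds} and to decide the conjecture.

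Let us explain why the case~$\theta<1$ is different. For~$\theta=1$, one tries to extend the identity mapping of a subspace~$Y\subset\ell_\infty^n$. By an argument of J.~Lindenstrauss~\cite{Lindenstrauss1964} (see also~\cite{JL1984}), an average of the derivative of the extension is a linear projection onto~$Y$. By a theorem of A. Sobczyk~\cite{Sobczyk1941}, one may choose~$Y$ so that all such projections have norm~$\gtrsim\sqrt n$. If~$\theta<1$, a nonzero linear mapping is H\"older on bounded sets only, and its H\"older bound is efficient only at distances comparable to the diameter of the set. So, the argument loses a power of the ratio between the largest and the smallest scale involved, and this ratio is a power of~$n$. Our \textit{first main result} says the loss can be made logarithmic.

\begin{Th}\label{LowerTheorem}
For all~$\theta\in(0,1]$ and~$n\in\N$\textup,
\begin{equation}\label{LowerBound}
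\ee^\theta(\ell_\infty^n)\gtrsim\frac{n^{\frac\theta2}}{\big(1+(1-\theta)\log n\big)^{1+\frac\theta2}}.
\end{equation}
The bound is witnessed by the restriction of a linear mapping to a compact convex set\textup, and the target space is isometric to a subspace of~$\ell_\infty^n$.
\end{Th}

In the proof, we pass from the smallest scale to the largest one in many short steps. Each scale has its own group of variables, and to each group we assign the normalized trace of the corresponding block of the averaged derivative. The first trace is zero and the last one is close to one, whereas the H\"older condition forces neighboring traces to be almost equal. The telescoping of traces is borrowed from the work of P. Enflo~\cite{Enflo1973} and A. Szankowski~\cite{Szankowski1978} on the approximation property.

It is natural to suspect that the logarithm in~\eqref{LowerBound} is a defect of the method. In fact, a logarithm must be present, for a reason that is not specific to~$\ell_\infty^n$.

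\begin{Def}\label{Smoothable}
Let~$\sigma\geq2$. A separable metric space~$\Metr$ is called $\sigma$-smoothable\textup, provided there are Borel probability measures~$\mu_x^r$\textup,~$x\in\Metr$\textup,~$r>0$\textup, such that~$\mu_x^r$ is concentrated on the ball~$B_r(x)$ and
\begin{equation}\label{TVBound}
\|\mu_x^r-\mu_y^r\|\leq\sigma\,\frac{\rho(x,y)}{r},\qquad x,y\in\Metr,\quad r>0,
\end{equation}
in the total variation norm.
\end{Def}

This is a form of the separation property used for extension in~\cite{LeeNaor2005} and~\cite{Naor2024}: given a separating random partition, one takes for~$\mu_x^r$ the law of a marked point in the cluster of~$x$. The space~$\ell_\infty^n$ is $\pi\sqrt n$-smoothable, see Example~\ref{CubeExample} below. Here is our \textit{second main result}.

\begin{Th}\label{UpperTheorem}
If~$\Metr$ is $\sigma$-smoothable and~$\theta\in(0,1]$\textup, then
\begin{equation}\label{UpperBound}
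\ee^\theta(\Metr)\lesssim\frac{\sigma^\theta}{1+\theta(1-\theta)\log\sigma}.
\end{equation}
\end{Th}

\begin{Cor}\label{MainCorollary}
For each~$\theta\in(0,1)$ and all~$n\geq2$\textup,
\begin{equation}\label{TwoSided}
\frac{n^{\frac\theta2}}{(\log n)^{1+\frac\theta2}}\lesssim\ee^\theta(\ell_\infty^n)\lesssim_\theta\frac{n^{\frac\theta2}}{\log n}.
\end{equation}
In particular\textup,~$\ee^\theta(\ell_\infty^n)=n^{\theta/2+o(1)}$\textup, and the relation~$\ee^\theta(\ell_\infty^n)\asymp_\theta n^{\theta/2}$ fails for every~$\theta\in(0,1)$.
\end{Cor}

The proof of Theorem~\ref{UpperTheorem} combines two known devices. We average the extension over about~$\log\sigma$ dyadic scales, as was done for other purposes in~\cite{FHRT2003} and~\cite{LeeNaor2005}. Then, as in Assouad's embedding theorem~\cite{Assouad1983}, the contributions of these scales to a given increment decay geometrically on both sides of a single critical scale.

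A comment on what remains open. We do not determine the exact power of the logarithm: the two sides of~\eqref{TwoSided} differ by~$(\log n)^{\theta/2}$. This factor appears because our example spends separate coordinates on separate scales. Since the constants in both theorems are absolute, the bounds do match when~$1-\theta\lesssim1/\log n$.

Section~\ref{S2} fixes the notation and describes the bases and the density from which the example is built. Section~\ref{S3} contains an estimate for averaged derivatives of H\"older functions. Theorem~\ref{LowerTheorem} is proved in Section~\ref{S4}, and Theorem~\ref{UpperTheorem} in Section~\ref{S5}.

\section{Preliminaries and notation}\label{S2}

\subsection{Metric and normed spaces}
The symbol~$B_r(x)$ stands for a closed ball. In a Euclidean space,~$|\cdot|$ and~$\scal{\cdot}{\cdot}$ denote the norm and the scalar product, and~$\partial_v$ is the derivative along a vector~$v$, which need not be a unit one. An orthonormal basis~$\BB$ of~$\R^k$ generates the norm
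\begin{equation}
\|x\|_{\BB}=\max_{b\in\BB}|\scal xb|.
\end{equation}

\begin{Example}
In an $n$-dimensional normed space~$X$\textup, let~$\mu_x^r$ be the uniform measure on~$B_r(x)$. If~$d=\|x-y\|\leq r$\textup, then~$B_r(x)\cap B_r(y)\supset B_{r-d}(x)$\textup, and so
\begin{equation}
\|\mu_x^r-\mu_y^r\|\leq2\big(1-(1-d/r)^n\big)\leq2nd/r.
\end{equation}
Therefore\textup,~$X$ is $2n$-smoothable\textup, and Theorem~\textup{\ref{UpperTheorem}} gives~$\ee^\theta(X)\lesssim_\theta n^\theta/\log n$ for~$\theta\in(0,1)$ and~$n\geq2$.
\end{Example}

\subsection{Unbiased bases}
We need the real version of a classical construction, see~\cite{Ivanovic1981}.

\begin{Lm}\label{BasesLemma}
Let~$p\geq5$ be a prime. There exist orthonormal bases~$\BB_1,\BB_2,\BB_3,\BB_4$ of~$\R^{2p}$ such that
\begin{equation}\label{Unbiased}
\|b\|_{\BB_{s'}}\leq p^{-\frac12}\qquad\text{whenever } b\in\BB_s\text{ and } s\ne s'.
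\end{equation}
\end{Lm}

\begin{proof}
Consider the vectors~$u_{s,t}\in\CC^p$ with the coordinates
\begin{equation}
u_{s,t}(m)=p^{-\frac12}e^{2\pi i(sm^2+tm)/p},\qquad s=1,2,3,4,\quad t,m\in\Z/p\Z.
\end{equation}
For a fixed~$s$, they form an orthonormal basis of~$\CC^p$. If~$s\ne s'$, the Hermitian product of~$u_{s,t}$ and~$u_{s',t'}$ is a quadratic Gauss sum divided by~$p$, so its modulus is~$p^{-1/2}$. Identify~$\CC^p$ with~$\R^{2p}$, the scalar product being the real part of the Hermitian one, and let~$\BB_s$ consist of the vectors~$u_{s,t}$ and~$iu_{s,t}$,~$t\in\Z/p\Z$.
\end{proof}

\subsection{A density on an intersection of cubes}
The product of squared cosines is a well-known density on the cube that changes little under translations, see~\cite{KORW2008} and~\cite{AlonKlartag2009}. The same formula works for an intersection of several rotated cubes. We will use Pr\'ekopa's theorem~\cite{Prekopa1973}: if a log-concave function is integrated with respect to some of its variables, the result is log-concave in the remaining ones.

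\begin{Lm}\label{DensityLemma}
Let~$\BB_1,\ldots,\BB_m$ be orthonormal bases of~$\R^k$\textup, and let~$Q$ be the set of all~$x$ such that~$\|x\|_{\BB_s}\leq1$ for~$s=1,\ldots,m$. There exists a log-concave probability density~$\varphi\in C^1(\R^k)$ supported in~$Q$ such that
\begin{equation}\label{DensityBound}
\int_{\R^k}|\partial_v\varphi|\leq\pi\sqrt m\,|v|,\qquad v\in\R^k.
\end{equation}
\end{Lm}

\begin{proof}
Let~$w(t)=\cos^2(\pi t/2)$ for~$|t|\leq1$ and~$w(t)=0$ otherwise. This function is even, log-concave, and continuously differentiable. Moreover,~$\int w=1$ and~$-(\log w)''=\pi^2/(2w)$ on~$(-1,1)$. Set
\begin{equation}\label{DensityFormula}
\varphi(x)=c\prod_{s=1}^m\prod_{b\in\BB_s}w(\scal xb),
\end{equation}
where~$c$ is the normalizing constant. In the interior of~$Q$,
\begin{equation}\label{FisherIdentity}
\frac{(\partial_v\varphi)^2}{\varphi}=\partial_v^2\varphi-\varphi\,\partial_v^2\log\varphi
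=\partial_v^2\varphi+\frac{\pi^2}{2}\sum_{s=1}^m\sum_{b\in\BB_s}\scal vb^2\frac{\varphi(x)}{w(\scal xb)}.
\end{equation}
On~$Q$, the function~$\varphi$ coincides with a smooth function whose gradient vanishes on~$\partial Q$. Hence,~$\int_Q\partial_v^2\varphi=0$.

Fix one of the factors~$w(\scal xb)$ in~\eqref{DensityFormula}. Let~$h(t)$ be the integral of the product of all the other factors, including~$c$, over the hyperplane~$\scal xb=t$. The function~$h$ is even and, by Pr\'ekopa's theorem, log-concave. Thus, both~$h$ and~$w$ are non-increasing functions of~$|t|$, and Chebyshev's integral inequality yields
\begin{equation}
1=\int_{-1}^1wh\geq\frac12\int_{-1}^1w\cdot\int_{-1}^1h=\frac12\int_Q\frac{\varphi(x)}{w(\scal xb)}\,dx.
\end{equation}
We integrate~\eqref{FisherIdentity} and obtain~$\int_Q(\partial_v\varphi)^2/\varphi\leq\pi^2m|v|^2$. Now~\eqref{DensityBound} follows from the Cauchy--Schwarz inequality.
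\end{proof}

\begin{Example}\label{CubeExample}
Apply Lemma~\textup{\ref{DensityLemma}} to the standard basis of~$\R^n$ alone\textup, and let~$\mu_x^r$ have the density~$z\mapsto r^{-n}\varphi((z-x)/r)$. Then\textup,
\begin{equation}
\|\mu_x^r-\mu_y^r\|\leq\pi\frac{|x-y|}{r}\leq\pi\sqrt n\,\frac{\|x-y\|_{\ell_\infty^n}}{r}.
\end{equation}
So\textup,~$\ell_\infty^n$ is $\pi\sqrt n$-smoothable\textup, and Corollary~\textup{\ref{MainCorollary}} indeed follows from Theorems~\textup{\ref{LowerTheorem}} and~\textup{\ref{UpperTheorem}}.
\end{Example}

\section{How large is the averaged derivative of a H\"older function?}\label{S3}
A H\"older function may be nowhere differentiable. However, the average of its derivative against a smooth density is defined by integration by parts, and it obeys the following bound.

\begin{Lm}\label{PartsLemma}
Let~$\Phi\in C^1(\R^d)$ be a compactly supported log-concave probability density\textup, and let~$v\ne0$. Assume a continuous function~$h\colon\R^d\to\R$ satisfies~$|h(x+tv)-h(x)|\leq H|t|^\theta$ for all~$x\in\R^d$ and~$t\in\R$. Then\textup,
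\begin{equation}\label{PartsBound}
\Big|\int_{\R^d}h\,\partial_v\Phi\Big|\leq H\Big(\frac12\int_{\R^d}|\partial_v\Phi|\Big)^{1-\theta}.
\end{equation}
\end{Lm}

\begin{proof}
Fix~$y\in v^\perp$ and put~$\psi(t)=\Phi(y+tv)$,~$u(t)=h(y+tv)$, and~$M=\max\psi$. By log-concavity, the set~$\{\psi>s\}$ is an interval~$(a_s,b_s)$ for each~$s\in(0,M)$, and~$M=\frac12\int|\psi'|$. We have
\begin{equation}
-\int_\R u\psi'=\int_0^M\big(u(b_s)-u(a_s)\big)\,ds.
\end{equation}
Indeed, for a smooth~$u$ both sides equal~$\int u'\psi$, and the general case follows by uniform approximation on the support of~$\psi$. Since~$\int_0^M(b_s-a_s)\,ds=\int\psi$, H\"older's inequality gives
\begin{equation}
\Big|\int_\R u\psi'\Big|\leq H\int_0^M(b_s-a_s)^\theta\,ds\leq H\Big(\int_\R\psi\Big)^\theta\Big(\frac12\int_\R|\psi'|\Big)^{1-\theta}.
\end{equation}
It remains to integrate over~$y\in v^\perp$ with respect to the measure~$|v|\,dy$, apply H\"older's inequality once more, and recall that~$\int\Phi=1$.
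\end{proof}

\section{Trace method for bounding~$\ee^\theta$ from below}\label{S4}
We first prove an estimate in which the number~$N$ of scales is a free parameter.

\begin{Prop}\label{ChainProposition}
Let~$p\geq5$ be a prime\textup,~$N\in\N$\textup, and~$\theta\in(0,1]$. There exist a compact convex set~$S\subset\ell_\infty^{4pN}$\textup, a normed space~$Y$ isometric to a subspace of~$\ell_\infty^{4pN}$\textup, and a linear mapping whose restriction~$f\colon S\to Y$ satisfies~$[f]_\theta\leq4$\textup, such that every extension~$F\colon\ell_\infty^{4pN}\to Y$ of~$f$ obeys the bound
\begin{equation}\label{ChainBound}
[F]_\theta\geq\frac{1}{4\pi N}\,p^{\frac\theta2-\frac{1-\theta}{2N}}.
\end{equation}
\end{Prop}

\begin{proof}
Set
\begin{equation}
k=2p,\qquad\eta=p^{-\frac12},\qquad\lambda=p^{\frac1{2N}},\qquad\text{so that}\quad\lambda^{-N}=\eta.
\end{equation}
The argument consists of four steps.

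{\bf Step 1: the construction.} Take the bases from Lemma~\ref{BasesLemma}. Let~$(\BB_j^-,\BB_j^+)$ be the pair~$(\BB_1,\BB_2)$ if~$j$ is odd, and the pair~$(\BB_3,\BB_4)$ if~$j$ is even. We write the points of~$V=(\R^k)^{N+1}$ as~$x=(x_0,x_1,\ldots,x_N)$ and introduce the seminorms
\begin{equation}
q_j(x)=\max\Big\{\|x_j-x_{j-1}\|_{\BB_j^-},\ \|x_j+x_{j-1}\|_{\BB_j^+}\Big\},\qquad j=1,\ldots,N.
\end{equation}
The equality~$q_j(x)=0$ implies~$x_{j-1}=x_j=0$. Therefore, the formulas
\begin{equation}
\|x\|_V=\max_{1\leq j\leq N}q_j(x),\qquad\|y\|_Y=\max_{1\leq j\leq N}\lambda^{-(1-\theta)j}q_j(y)
\end{equation}
define norms on~$V$ and on~$Y=\{y\in V\mid y_0=0\}$. Each of these norms is the maximum of the moduli of~$2kN=4pN$ linear functionals, so both spaces embed isometrically into~$\ell_\infty^{4pN}$. We regard~$(V,\|\cdot\|_V)$ as a subspace of~$\ell_\infty^{4pN}$.

Let~$Q$ and~$\varphi$ be given by Lemma~\ref{DensityLemma} for our four bases. Define
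\begin{equation}
K=Q\times\lambda Q\times\ldots\times\lambda^NQ,\qquad S=\{x\in K\mid x_0=0\},
\end{equation}
and let~$f\colon S\to Y$ be the identity mapping. If~$x,x'\in S$, then~$q_j(x-x')\leq2(\lambda^j+\lambda^{j-1})\leq4\lambda^j$. Consequently,
\begin{equation}
\lambda^{-(1-\theta)j}q_j(x-x')\leq4^{1-\theta}q_j(x-x')^\theta\leq4\|x-x'\|_V^\theta,
\end{equation}
which means~$[f]_\theta\leq4$.

{\bf Step 2: the traces.} Let~$F$ be an extension of~$f$ with~$L=[F]_\theta<\infty$. We only use its restriction to~$V$ and write~$F=(F_0,F_1,\ldots,F_N)$, where~$F_0=0$. The H\"older condition reads
\begin{equation}\label{BlockHolder}
q_j\big(F(x)-F(x')\big)\leq L\lambda^{(1-\theta)j}\|x-x'\|_V^\theta,\qquad x,x'\in V,\quad j=1,\ldots,N.
\end{equation}
Consider the log-concave probability density
\begin{equation}
\Phi(x)=\prod_{j=0}^N\lambda^{-jk}\varphi(\lambda^{-j}x_j),
\end{equation}
which is supported in~$K$. By~\eqref{DensityBound} with~$m=4$,
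\begin{equation}\label{PhiBound}
\int_V|\partial_v\Phi|\leq2\pi\sum_{j=0}^N\lambda^{-j}|v_j|,\qquad v\in V.
\end{equation}
The averaged derivative of~$F$ is the linear operator~$D\colon V\to V$ given by
\begin{equation}
Dv=-\int_VF(x)\,\partial_v\Phi(x)\,dx.
\end{equation}
Split it into~$k\times k$ blocks by the rule~$(Dv)_i=\sum_jD_{i,j}v_j$, and put
\begin{equation}
\tau_j=\frac1k\tr D_{j,j},\qquad j=0,1,\ldots,N.
\end{equation}
Since~$F_0=0$, we have~$\tau_0=0$.

{\bf Step 3: neighboring traces are close.} We claim that
\begin{equation}\label{Neighbors}
|\tau_j-\tau_{j-1}|\leq\varepsilon,\qquad j=1,\ldots,N,\qquad\text{where}\quad\varepsilon=2\pi L\eta^\theta\lambda^{1-\theta}.
\end{equation}
Pick~$b\in\BB_j^-$. Let~$v\in V$ have the components~$v_{j-1}=v_j=b$, all the others being zero. This vector is short in~$V$. Indeed,~$v_j-v_{j-1}=0$ and~$v_j+v_{j-1}=2b$, so~$q_j(v)\leq2\eta$ by~\eqref{Unbiased}. The seminorms~$q_{j-1}$ and~$q_{j+1}$, when present, measure the vectors~$\pm b$ in bases different from~$\BB_j^-$, so they do not exceed~$\eta$ on~$v$. The remaining seminorms vanish on~$v$. Together with~\eqref{PhiBound}, this gives
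\begin{equation}\label{ShortVector}
\|v\|_V\leq2\eta,\qquad\frac12\int_V|\partial_v\Phi|\leq2\pi\lambda^{-(j-1)}.
\end{equation}
By~\eqref{BlockHolder}, the function~$h=\scal{F_j-F_{j-1}}{b}$ satisfies the assumption of Lemma~\ref{PartsLemma} with the constant~$H=L\lambda^{(1-\theta)j}(2\eta)^\theta$. Hence,
\begin{equation}
\big|\scal{(Dv)_j-(Dv)_{j-1}}{b}\big|\leq L\lambda^{(1-\theta)j}(2\eta)^\theta\big(2\pi\lambda^{-(j-1)}\big)^{1-\theta}\leq\varepsilon.
\end{equation}
With the notation~$G=D_{j,j}-D_{j-1,j-1}$ and~$E=D_{j,j-1}-D_{j-1,j}$, this inequality becomes
\begin{equation}\label{Minus}
|\scal{(G+E)b}{b}|\leq\varepsilon,\qquad b\in\BB_j^-.
\end{equation}

The second basis serves to eliminate~$E$. Pick~$b\in\BB_j^+$ and let~$v_{j-1}=-b$ and~$v_j=b$, the other components being zero. Now~$v_j+v_{j-1}=0$, while~$v_j-v_{j-1}=2b$ is measured in the basis~$\BB_j^-$. So,~\eqref{ShortVector} holds again. Lemma~\ref{PartsLemma} applied to~$h=\scal{F_j+F_{j-1}}{b}$ with the same~$H$ yields~$|\scal{(Dv)_j+(Dv)_{j-1}}{b}|\leq\varepsilon$, that is,
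\begin{equation}\label{Plus}
|\scal{(G-E)b}{b}|\leq\varepsilon,\qquad b\in\BB_j^+.
\end{equation}
The trace may be computed in any orthonormal basis. Thus,~\eqref{Minus} and~\eqref{Plus} imply~$|\tr(G\pm E)|\leq k\varepsilon$. Then~$|\tr G|\leq k\varepsilon$, which is~\eqref{Neighbors}.

{\bf Step 4: the last trace is close to one.} For~$x\in K$, let~$x^\circ=(0,x_1,\ldots,x_N)$ and~$z(x)=F(x)-x^\circ$. We have~$x^\circ\in S$, so~$F(x^\circ)=x^\circ$. Also,~$\|x-x^\circ\|_V\leq1$ because~$x_0\in Q$. By~\eqref{BlockHolder},
\begin{equation}\label{Displacement}
q_N(z(x))\leq L\lambda^{(1-\theta)N},\qquad x\in K.
\end{equation}
Denote the gradient with respect to~$x_N$ by~$\nabla_N$. Since~$F_N(x)=x_N+z_N(x)$ on~$K$, integration by parts in the first summand shows that
\begin{equation}
k\tau_N=-\int_K\scal{F_N}{\nabla_N\Phi}=k-\int_K\scal{z_N}{\nabla_N\Phi}.
\end{equation}
We write~$z_N=\frac12(z_N-z_{N-1})+\frac12(z_N+z_{N-1})$ and expand the two terms in the bases~$\BB_N^-$ and~$\BB_N^+$, respectively. Then, by~\eqref{Displacement} and~\eqref{PhiBound},
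\begin{equation}\label{LastTrace}
\begin{split}
|\tau_N-1|&\leq\frac1{2k}\sum_{\pm}\sum_{b\in\BB_N^\pm}\int_K|\scal{z_N\pm z_{N-1}}{b}|\,|\scal{\nabla_N\Phi}{b}|\\
&\leq L\lambda^{(1-\theta)N}\cdot2\pi\lambda^{-N}=2\pi L\eta^\theta.
\end{split}
\end{equation}

Finally, we combine~\eqref{Neighbors} and~\eqref{LastTrace} with the equality~$\tau_0=0$:
\begin{equation}
1\leq|1-\tau_N|+\sum_{j=1}^N|\tau_j-\tau_{j-1}|\leq2\pi L\eta^\theta\big(1+N\lambda^{1-\theta}\big)\leq4\pi NL\eta^\theta\lambda^{1-\theta}.
\end{equation}
This is~\eqref{ChainBound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LowerTheorem}]
Let~$N=\lceil1+(1-\theta)\log n\rceil$. We need to find an example with a loss~$\gtrsim(n/N)^{\theta/2}/N$. If~$n<40N$, this quantity is at most an absolute constant, and any non-constant linear function on a segment will do. Otherwise, Bertrand's postulate provides a prime~$p\geq5$ such that
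\begin{equation}
\frac{n}{8N}<p\leq\frac{n}{4N}.
\end{equation}
Then,~$\ell_\infty^{4pN}$ is a subspace of~$\ell_\infty^n$, and~$p^{\frac{1-\theta}{2N}}\leq n^{\frac{1-\theta}{2N}}\leq\sqrt e$ by the choice of~$N$. For the mapping~$f$ from Proposition~\ref{ChainProposition} and any of its extensions~$F\colon\ell_\infty^n\to Y$, we get
\begin{equation}
\frac{[F]_\theta}{[f]_\theta}\geq\frac{1}{16\pi\sqrt e\,N}\Big(\frac{n}{8N}\Big)^{\frac\theta2},
\end{equation}
as required.
\end{proof}

\section{Proof of Theorem~\ref{UpperTheorem}}\label{S5}
Put~$T=\log_2\sigma\geq1$ and~$\Lambda=1+\theta(1-\theta)\log\sigma$. Note that~$\Lambda\leq\sigma^\theta$ and~$\Lambda\lesssim T$.

The logarithmic gain comes from the following estimate. If~$0\leq w_j\leq1/T$ and~$\sum_{j\in\Z}w_j=1$, then
\begin{equation}\label{Summation}
\sum_{j\in\Z}w_j\,2^{j\theta}\min\{1,R2^{-j}\}\lesssim\frac{R^\theta}{\Lambda},\qquad R>0.
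\end{equation}
Indeed, each of the numbers~$2^{j\theta}\min\{1,R2^{-j}\}$ is at most~$R^\theta$, and hence so is the left hand side. If~$\theta<1$, these numbers form two geometric progressions with the ratios~$2^{-\theta}$ and~$2^{-(1-\theta)}$. Their sum is~$\lesssim R^\theta/(\theta(1-\theta))$, so the left hand side is also~$\lesssim R^\theta/(\theta(1-\theta)T)$. The smaller of the two bounds gives~\eqref{Summation}.

Let~$f\colon S\to Z$ satisfy~$[f]_\theta\leq1$. We may assume~$S$ is nonempty and closed. Set~$\delta(x)=\dist(x,S)$ and fix a dense sequence in~$S$. Let~$P(x)=x$ for~$x\in S$. For~$x\notin S$, let~$P(x)$ be the first point of the sequence whose distance to~$x$ is less than~$2\delta(x)$. The mapping~$g=f\circ P$ is Borel and has separable range. Since
\begin{equation}
\rho(P(z),P(x))\leq2\delta(z)+\rho(z,x)+2\delta(x)\leq3\rho(z,x)+4\delta(x),
\end{equation}
we have
\begin{equation}\label{Oscillation}
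\|g(z)-g(x)\|_Z\leq\big(3\rho(z,x)+4\delta(x)\big)^\theta,\qquad x,z\in\Metr.
\end{equation}
In particular,~$g$ is bounded on balls, and the Bochner integrals
\begin{equation}
A_j(x)=\int_{\Metr}g\,d\mu_x^{2^j},\qquad j\in\Z,\quad x\in\Metr,
\end{equation}
are well defined. For~$x\notin S$, consider the interval~$I_x=[\log_2\delta(x),\,\log_2\delta(x)+T]$, and let~$w_j(x)$ be the length of~$[j-1,j]\cap I_x$ divided by~$T$. These weights are admissible in~\eqref{Summation}, and
\begin{equation}\label{ActiveScales}
\delta(x)<2^j<2\sigma\delta(x)\qquad\text{whenever } w_j(x)>0.
\end{equation}
Define the extension by~$F=f$ on~$S$ and
\begin{equation}
F(x)=\sum_{j\in\Z}w_j(x)A_j(x),\qquad x\notin S.
\end{equation}
If~$w_j(x)>0$, then~$\|A_j(x)-g(x)\|_Z\leq(7\cdot2^j)^\theta$ by~\eqref{Oscillation} and~\eqref{ActiveScales}. So,~\eqref{Summation} with~$R=2\sigma\delta(x)$ implies
\begin{equation}\label{NearS}
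\|F(x)-g(x)\|_Z\lesssim\frac{\sigma^\theta}{\Lambda}\,\delta(x)^\theta.
\end{equation}
This inequality is also true for~$x\in S$.

Now pick distinct~$x,y\in\Metr$ with~$\delta(y)\leq\delta(x)$ and put~$d=\rho(x,y)$. We need to show that
\begin{equation}\label{Goal}
\|F(x)-F(y)\|_Z\lesssim\frac{\sigma^\theta}{\Lambda}\,d^\theta.
\end{equation}
If~$\delta(x)\leq2d$, then~$\|g(x)-g(y)\|_Z\leq(11d)^\theta$ by~\eqref{Oscillation}. In this case,~\eqref{Goal} follows from~\eqref{NearS} at the points~$x$ and~$y$ and the inequality~$\Lambda\leq\sigma^\theta$.

Assume~$\delta(x)>2d$. Then~$\delta(y)\geq\delta(x)-d>\delta(x)/2$, so neither of the points lies in~$S$, and
\begin{equation}\label{Splitting}
F(x)-F(y)=\sum_jw_j(y)\big(A_j(x)-A_j(y)\big)+\sum_j\big(w_j(x)-w_j(y)\big)\big(A_j(x)-g(x)\big).
\end{equation}
By~\eqref{ActiveScales}, every index that contributes to~\eqref{Splitting} satisfies~$d<\delta(x)/2<2^j<2\sigma\delta(x)$. For such~$j$, inequality~\eqref{Oscillation} gives
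\begin{equation}\label{TwoBalls}
\|g(z)-g(x)\|_Z\leq(14\cdot2^j)^\theta,\qquad z\in B_{2^j}(x)\cup B_{2^j}(y).
\end{equation}
The difference~$A_j(x)-A_j(y)$ is the integral of~$g-g(x)$ against~$\mu_x^{2^j}-\mu_y^{2^j}$. Therefore, by~\eqref{TVBound},
\begin{equation}
\|A_j(x)-A_j(y)\|_Z\lesssim2^{j\theta}\min\{1,\sigma d\,2^{-j}\},
\end{equation}
and the norm of the first sum in~\eqref{Splitting} is~$\lesssim(\sigma d)^\theta/\Lambda$ by~\eqref{Summation} with~$R=\sigma d$. For the second sum, observe that~$I_x$ is a translate of~$I_y$, whence
\begin{equation}
\sum_j|w_j(x)-w_j(y)|\leq\frac2T\log_2\frac{\delta(x)}{\delta(y)}\lesssim\frac{d}{T\delta(x)}.
\end{equation}
By~\eqref{TwoBalls}, the norm of the second sum is at most a constant multiple of
\begin{equation}
\frac{d}{T\delta(x)}\big(\sigma\delta(x)\big)^\theta=\frac{(\sigma d)^\theta}{T}\Big(\frac{d}{\delta(x)}\Big)^{1-\theta}\lesssim\frac{(\sigma d)^\theta}{\Lambda}.
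\end{equation}
This proves~\eqref{Goal} and the theorem.\qed

\begin{thebibliography}{99}

\bibitem{AlonKlartag2009}
N.~Alon and B.~Klartag, \emph{Economical toric spines via Cheeger's inequality}, J. Topol. Anal. \textbf{1} (2009), 101--111.

\bibitem{Assouad1983}
P.~Assouad, \emph{Plongements lipschitziens dans~$\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{Enflo1973}
P.~Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{FHRT2003}
J.~Fakcharoenphol, C.~Harrelson, S.~Rao, and K.~Talwar, \emph{An improved approximation algorithm for the $0$-extension problem}, Proc. 14th ACM--SIAM Symposium on Discrete Algorithms (2003), 257--265.

\bibitem{Ivanovic1981}
I.~D.~Ivanovi\'c, \emph{Geometrical description of quantal state determination}, J. Phys. A \textbf{14} (1981), 3241--3245.

\bibitem{JL1984}
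W.~B.~Johnson and J.~Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. \textbf{26} (1984), 189--206.

\bibitem{JLS1986}
W.~B.~Johnson, J.~Lindenstrauss, and G.~Schechtman, \emph{Extensions of Lipschitz maps into Banach spaces}, Israel J. Math. \textbf{54} (1986), 129--138.

\bibitem{KORW2008}
G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson, \emph{Spherical cubes and rounding in high dimensions}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 189--198.

\bibitem{LeeNaor2005}
J.~R.~Lee and A.~Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. \textbf{160} (2005), 59--95.

\bibitem{Lindenstrauss1964}
J.~Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem{Naor2024}
A.~Naor, \emph{Extension, separation and isomorphic reverse isoperimetry}, Mem. Eur. Math. Soc., EMS Press, 2024; arXiv:2112.11523.

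\bibitem{Naor2026}
A.~Naor, \emph{De-H\"oldering factorization}, arXiv:2609.07564.

\bibitem{NaorRabani2017}
A.~Naor and Y.~Rabani, \emph{On Lipschitz extension from finite subsets}, Israel J. Math. \textbf{219} (2017), 115--161.

\bibitem{Prekopa1973}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Sobczyk1941}
A.~Sobczyk, \emph{Projections in Minkowski and Banach spaces}, Duke Math. J. \textbf{8} (1941), 78--106.

\bibitem{Szankowski1978}
A.~Szankowski, \emph{Subspaces without the approximation property}, Israel J. Math. \textbf{30} (1978), 123--129.

\end{thebibliography}

\end{document}
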